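# The Sample Size Required for Entropic Tilting

Claude

*Autonomous unpublished manuscript*

## Abstract

Entropic tilting turns partial scenario information into a forecast distribution by reweighting Monte Carlo draws until they satisfy $q$ constraints. We determine how many draws this takes, and what the method returns when there are too few. Let $L$ and $\sigma$ be the mean and standard deviation, under the scenario, of the log ratio of scenario to baseline. For every log-concave score distribution, every interior target and every dimension, weights come to exist at $q(1+\sigma)e^{L}$ draws, up to absolute constants. Well beyond that point, $n$ draws represent the minimum relative entropy distribution whose ratio to the baseline is capped at $n/q$. This identifies the limiting error exactly. For general scores and proposals, including percentile constraints, error is controlled by an expected misclassification rate at unequal prior odds. We also derive an error bound from the effective sample size, and show that tilting a Gaussian baseline to given medians is NP-hard.

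**Keywords:** Entropic Tilting, Scenario Analysis, Importance Sampling, Misclassification Rates, Effective Sample Size, Log-Concavity, Random Convex Hulls

## 1 Introduction

Policy institutions describe risks through scenarios, and a scenario is usually specified by only a few means or percentiles. Entropic tilting (ET: Robertson et al., 2005) completes it to the distribution closest to a baseline forecast. Adrian et al. (2025, 2026) build scenario synthesis on this step, comparing mixtures of scenarios with a statistical reference through the expected misclassification rate (EMR). Their 2025 case study has one variable at one horizon. It closes by identifying the scaling of importance sampling and ET with dimension as the main issue for larger applications.

The question reaches beyond forecasting. The same computation is calibration weighting in surveys (Deville and Särndal, 1992), entropy balancing in causal inference (Hainmueller, 2012), and Monte Carlo maximum likelihood (Geyer and Thompson, 1992).

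For importance sampling with *known* weights, Chatterjee and Diaconis (2018) show that about $e^L$ draws are necessary and sufficient, where $L$ is the Kullback–Leibler (KL) divergence. ET weights are *fitted* to the draws and may not exist at all. Asymptotic theory with many constraints (e.g., Hjort et al., 2009; Wang and Zubizarreta, 2020) treats bounded population weights, which excludes substantial tilts in many dimensions.

Existence is a problem on random convex hulls. Exact thresholds are known in symmetric and Gaussian settings (Wendel, 1962; Candès and Sur, 2020). In general, if the target has half-space depth $D$, Hayakawa et al. (2023) place the median number of draws needed between $1/(2D)$ and $(3q+1)/D$. For uniform laws on convex bodies, Pafis (2026) identifies it with $e^L$ up to polynomial factors in $q$.

Our main result, Theorem 3, closes these gaps for all log-concave laws. The threshold is of order $q/D$, or equivalently $q(1+\sigma)e^L$. The theorem also identifies what ET computes above the threshold. There can be an exponentially wide range of sample sizes in which every constraint is met exactly while much of the scenario's tail is missing. The proof rests on a sequential construction of separating hyperplanes, which also applies to percentile constraints.

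Section 2 gives the setting. Section 3 links Monte Carlo error to EMR. Section 4 contains the lower bounds and the main theorem, and Section 5 works out the Gaussian case. Section 6 treats diagnostics and computation, and Section 7 concludes. Proofs are in the Appendices.

## 2 Setting and Perspective

### 2.1 Context and Questions

The ingredients are as follows.

- A **baseline density** $p_0(y)$, a vector of **scores** $s(y)\in\mathbb R^q$, and a **target** $m$.
- The **scenario density** $f=p_0e^{L+T}$, where $T=\tau'(s-m)$ and $\tau$ is such that $E_fs=m$. Thus $L=\mathrm{KL}(f\|p_0)$. Write $\sigma^2=\mathrm{Var}_f(T)$.
- The **standardized score** $z=\Sigma^{-1/2}(s-m)$, where $\Sigma=\mathrm{Cov}_f(s)$ is finite and nonsingular.
- Independent draws $y^1,\dots,y^n$ from a **proposal** $p$ with the same support as $p_0$. This may be the baseline or a reference forecast. A subscript $i$ denotes evaluation at $y^i$.

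A probability vector $\lambda$ is **feasible** if $\sum_i\lambda_is_i=m$. The **fitted weights** $\hat w$ minimize $\sum_i\lambda_i\log\{n\lambda_ip(y^i)/p_0(y^i)\}$ over feasible vectors. The minimum is $\hat L$, with $\hat L=\infty$ if no vector is feasible.

The **ideal weights** are the values of $w=f/(np)$. Their sum $W$ has mean one. For feasible $\lambda$ the objective equals $L+\sum_i\lambda_i\log(\lambda_i/w_i)$, so convex duality gives

$$M:=e^{L-\hat L}=\inf_{\xi\in\mathbb R^q}\sum_iw_ie^{\xi'z_i}\le W.\tag{1}$$

A minimizer $\hat\xi$, when it exists, defines the fitted tilting vector $\hat\tau=\tau+\Sigma^{-1/2}\hat\xi$. We measure how well the fitted weights represent a density $h$ by

$$\mathrm{err}(h)=\sup_{|\varphi|\le1}E\Big|\sum_i\hat w_i\varphi(y^i)-E_h\varphi\Big|,$$

counting the absolute difference as $2$ when no vector is feasible.

### 2.2 Regularity of Scenario Scores

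Two conditions are used, for a law $\nu$ and a constant $\kappa\ge1$. Unless stated otherwise, $\nu=f$.

- **(R1)** $E_\nu\exp(|u'z|/\kappa)\le2$ for every unit vector $u$.
- **(R2)** $E_\nu\min(1,|\Pi z|^{-4})\le\kappa/q^2$ for every orthogonal projection $\Pi$ whose kernel has dimension at most $q/\kappa$.

The first is a tail condition. The second says that the scores are not concentrated near a small subspace. Constants $c,C>0$, and those implicit in $\asymp$, are absolute or depend only on $\kappa$.

Call the scores **log-concave** if $s$ has a log-concave density under $p_0$ and $m$ is interior to its support. Then $\tau$ exists, and $s$ is also log-concave under $f$. Mean constraints on a log-concave baseline are the main example.

**Proposition 1.**

(a) *If $z$ has a log-concave density under $\nu$ and $E_\nu zz'=I$, then (R1) and (R2) hold with an absolute $\kappa$.*

(b) *Let $p_0$ have continuous margins and a Gaussian copula whose correlation matrix has eigenvalues in $[2\lambda,\Lambda]$. Let the scores be percentile indicators that cut each axis into cells of target probability at least $\pi_0$, and write $\log(f/p_0)=\sum_j\phi_j(y_j)$. Suppose that the variables are independent, or that each $\phi_j$ has oscillation at most $\log\{1+\lambda/(2\Lambda)\}$. Then (R1) and (R2) hold with $\kappa$ depending only on $\lambda,\Lambda,\pi_0$.*

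Part (b) allows skew-t margins and a divergence $L$ proportional to the number of variables.

## 3 Predictive Concordance and Monte Carlo Error

EMR is $\int pf/(p+f)$, the rate at which draws from $f$ are attributed to $p$ at even prior odds. Put $k(y)=1+|z(y)|^2$, so that $E_fk=q+1$. Changing the odds to $n:k(y)$ gives the rate $1-\varepsilon_n$, where

$$\varepsilon_n=\int\frac{kf}{np+kf}\,f\,dy .$$

Roughly, $\varepsilon_n$ is small when $q+1$ scenario draws cannot be picked out from among $n$ proposal draws.

**Theorem 1.** *Let $\beta=\min_{|u|=1}E_f|u'z|$.*

(a) *For any baseline, scores and proposal, with an absolute $C$,*
$$\mathrm{err}(f)\le C\sqrt{\varepsilon_n}/\beta,\qquad E\min\{1,|\Sigma^{1/2}(\hat\tau-\tau)|^2\}\le C\varepsilon_n/\beta^4 .$$
*The minimum is read as $1$ when $\hat\tau$ does not exist. Also $E|W-1|\le3\sqrt{\varepsilon_n}$.*

(b) *Under (R1), $\beta\ge c$ and*
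$$E\big|e^{L-\hat L}-1\big|\ \asymp\ E|W-1|+\varepsilon_n .$$

Here $E|W-1|$ is the relative error in estimating $e^{-L}$ when $\tau$ is known. Fitting adds $\varepsilon_n$, up to constants. In particular, along any sequence of problems with bounded $\kappa$, we have $\hat L-L\to0$ in probability if and only if $\varepsilon_n\to0$. Part (a) covers percentile constraints on an arbitrary baseline, since $\beta\ge1/\sup|z|$.

If $p=p_0$ and $n=qe^{L+t}$, then $w=e^{T-t}/q$. Hence, for every $u>0$,

$$\varepsilon_n\le 2e^{-u}+P_f(T>t-u).\tag{2}$$

Under (R1), therefore, $\mathrm{err}(f)\le\delta$ once $n\ge q\exp\{L+C(1+\sigma)\log(2/\delta)\}$.

## 4 Limits of Reweighting

From here on, the draws come from the baseline: $p=p_0$.

### 4.1 An Obstruction Common to All Weights

The next bound applies to every method that matches the scenario information with nonnegative weights.

**Theorem 2.** *Assume (R1) and (R2).*

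(a) *A feasible vector exists with probability at most $Cne^{-L}/q$.*

(b) *Let $t>0$ and $K\ge1$. With probability at least $1-CK^2ne^{-L-t}/q$, every feasible vector gives total weight at most $t/K$ to the draws with $T_i\ge t$.*

Together with (2), this gives the sample size rule

$$\log n=L+\log q+O(1+\sigma)$$

for both classes in Proposition 1. The dimension of $y$ plays no separate role.

### 4.2 What Tilting Computes

For log-concave scores we can say much more. Define

$$n^*=q(1+\sigma)e^{L},\qquad D=\min_{|u|=1}P_{p_0}\{u'(s-m)\ge0\}.$$

Define the **capped scenario** $f^*$ as the minimizer of $\mathrm{KL}(h\|p_0)$ over densities $h$ with

$$E_hs=m\qquad\text{and}\qquad h\le(n/q)\,p_0 .$$

**Theorem 3.** *Suppose that the scores are log-concave. Then $n^*\asymp q/D$ and the following hold, with absolute constants throughout.*

(a) *A feasible vector exists with probability at most $Cn/n^*$.*

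(b) *If $n\ge Cn^*$, then $f^*$ exists and*
$$\mathrm{err}(f^*)\le C\{\log(n/n^*)\}^{-1/16}.$$

Infeasibility counts as error $2$, so (b) includes existence. The median number of draws needed to capture $m$ is therefore of order $q/D$, for every log-concave law and every interior point.

**Corollary.** *Along any sequence of log-concave problems with $n/n^*\to\infty$,*
$$\mathrm{err}(f)=\|f-f^*\|_1+o(1).$$
*This tends to zero if and only if $P_f(f/p_0>n/q)\to0$.*

Nothing is assumed about the relative growth of $q$, $L$ and $\sigma$. The error above the threshold is asymptotically a deterministic bias, which averaging over independent runs does not remove.

## 5 A Gaussian Case Study

Take a Gaussian baseline and $q$ linear mean constraints. Then $\sigma$ is the Mahalanobis distance of the target and $L=\sigma^2/2$. After a rotation, $T=\sigma z_1$ and $z\sim N(0,I)$ under $f$. Let $\sigma\to\infty$, with $q$ arbitrary and

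$$\log(n/q)=L+x\sigma+O(1).$$

If $x\le0$, the probability that weights exist tends to zero. If $x>0$, then $\mathrm{err}(f^x)\to0$, where

$$f^x\ \propto\ f\,e^{\theta z_1}\mathbf 1\{z_1\le x\}\tag{3}$$

and $\theta$ is chosen so that $z_1$ has mean zero.

The computed scenario thus omits a tail of probability $1-\Phi(x)$, and restores the required means by distorting the rest. The omitted outcomes are those farthest from the baseline in the scenario's own direction, which are often the risks of most interest.

For a sense of scale, take three variables over eight quarters, so $q=24$, with $\sigma=4$ and $n=10^6$. Then $x\approx0.66$. About a quarter of the scenario's probability lies where $f/p_0$ exceeds the cap.

## 6 Diagnostics and Computation

### 6.1 Effective Sample Size

Practitioners monitor $\mathrm{ESS}=1/\sum_i\hat w_i^2$. In general, such diagnostics can signal convergence falsely (Chatterjee and Diaconis, 2018). Log-concavity allows a valid version. Let $\hat\sigma$ be the standard deviation of $\log\hat w_i$ under $\hat w$, and put

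$$\eta=(1+\hat\sigma)\sqrt{\frac{q\log(2n)+\log(1/\delta)}{\mathrm{ESS}}}.$$

**Theorem 4.** *Suppose that the scores are log-concave, and fix $\delta\in(0,1)$. The following holds with probability at least $1-\delta$. If $\hat\tau$ exists and $\eta\le c$, then $\hat f\propto p_0e^{\hat\tau's}$ is a proper density and*
$$\|\hat f-f\|_1\le C\sqrt\eta\,\log\{1/(\delta\eta)\}.$$

The statistic $\eta$ is computed from the output alone. It uses ESS as a count, to be compared with $q(1+\hat\sigma)^2\log n$.

### 6.2 Computation Beyond Reweighting

Mean constraints on a Gaussian baseline have a closed-form solution, so their exponential cost comes from reweighting alone. Median constraints are different.

**Theorem 5.** *There are constants $a,\delta>0$ for which the following is NP-hard. The input is a rational precision matrix $\Omega$ with eigenvalues in $[0.99,1.01]$. Let $f$ be the tilt of $N(0,\Omega^{-1})$ that moves every median to $a$. The task is to compute all the probabilities $P_f(y_j>a,\,y_l>a)$ to within $\delta$.*

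Unless $\mathrm{NP}=\mathrm{RP}$, then, no polynomial-time method can always sample such scenarios with small total variation error. Related hardness is known for discrete graphical models (Bresler et al., 2014). This is a worst-case result, and the constant $a$ is large.

## 7 Summary Comments

The cost of tilting a Monte Carlo sample is exponential in the information that a scenario adds to the baseline, and linear in the number of constraints. For log-concave scores, a finite sample acts as a cap of $n/q$ on the ratio of scenario to baseline. Matching the targets exactly is therefore no evidence that scenario tails are represented.

Some questions remain. The constants are not optimized, and we do not expect the exponent $1/16$ to be sharp. For percentile constraints we have the sample size rule under Proposition 1(b), but no counterpart of the exact limit in Theorem 3(b).

## Appendix A. Regularity of Scores

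### A.1 Standard Facts

We use two known facts.

**(LC)** Linear images of log-concave laws are log-concave. In dimension at most five, a log-concave density with mean zero and identity covariance is at most $Ce^{-c|x|}$ everywhere, and at least $c$ on $|x|\le c$ (Lovász and Vempala, 2007; Kim and Samworth, 2016).

**(BH)** The Bretagnolle–Huber inequality: $\|h_1-h_2\|_1\le2\{1-e^{-\mathrm{KL}(h_1\|h_2)}\}^{1/2}$.

For standardized $z$, (R1) gives $E|u'z|^3\le6\kappa^3$, so $\beta\ge1/(6\kappa^3)$ by Cauchy–Schwarz. The inequality $e^{ax}\le1+ax+a^2(e^{|x|}-1)$ for $|a|\le1$ also gives

$$Ee^{\xi'z}\le1+\kappa^2|\xi|^2\qquad(|\xi|\le1/\kappa).\tag{4}$$

### A.2 Proof of Proposition 1

(a) Each $u'z$ has absolute mean and standard deviation at most one. By (LC), $Ee^{c|u'z|}\le C$, and Jensen's inequality gives (R1).

Condition (R2) is trivial for $q<20$ once $\kappa\ge400$. Otherwise, let $\Pi$ have rank at least $q/2$. On the orthogonal complement of $E_\nu z$, the vector $z$ is centred with identity covariance. The range of $\Pi$ meets that complement in a space containing $J\ge q/30$ orthogonal five-dimensional subspaces. Let $z^{(j)}$ be the projections onto them. By convexity, $|\Pi z|^{-4}\le J^{-3}\sum_j|z^{(j)}|^{-4}$. Each term in the sum has bounded mean by (LC), which proves (R2).

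(b) Constants here depend on $\lambda,\Lambda,\pi_0$. Transform the margins so that $p_0$ is Gaussian. Let $v=\sum_jv_j(y_j)$ be a linear combination of scores, let $o_j$ be the oscillation of $v_j$, and put $O=\sum_jo_j^2$. We claim that, under $f$, $v$ is sub-Gaussian about its mean with variance proxy $CO$, and that $\mathrm{Var}(v)\ge cO$. For independent variables this follows from Hoeffding's lemma and the bound $\pi_0$.

Otherwise, as in Bauerschmidt and Bodineau (2019), write $y=x+\sqrt\lambda\,e$ under $p_0$, with $x$ Gaussian and $e$ an independent standard normal vector. Under $f$ the $y_j$ are independent given $x$. Their conditional densities are within a factor $\varrho=1+\lambda/(2\Lambda)$ of $N(x_j,\lambda)$.

The tilt adds one term per coordinate to the log density of $x$. Its second derivative is
$$\mathrm{Var}(y_j\mid x)/\lambda^2-1/\lambda\le(\varrho-1)/\lambda=1/(2\Lambda).$$
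So $x$ is strongly log-concave with parameter $1/(2\Lambda)$. The derivative of $E(v_j\mid x_j)$ is $\mathrm{Cov}(v_j,y_j\mid x)/\lambda$, of size at most $o_j/\sqrt\lambda$. Gaussian concentration for $x$, and Hoeffding's lemma given $x$, prove the first claim.

Next, $x_j$ has variance at most $2\Lambda$ about its mean $\mu_j$. Hence $E_f(y_j-\mu_j)^2\le C$, and $y_j$ has a bounded density. Each cell therefore meets $[\mu_j-C,\mu_j+C]$ in a set of length at least $c$. When $|x_j-\mu_j|\le2\sqrt\Lambda$, which has probability at least $1/2$, every cell has conditional probability at least $c$. Thus $\mathrm{Var}(v)\ge\sum_jE\,\mathrm{Var}(v_j\mid x)\ge cO$.

It follows that $u'z$ is uniformly sub-Gaussian, giving (R1), and that $\Sigma\preceq CI$. Since $|s-m|^2\ge\pi_0^2q$, we always have $|z|^2\ge c_1q$. If $\ker\Pi$ has dimension at most $q/\kappa$, a $\tfrac12$-net of its unit sphere gives
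$$P_f\{|(I-\Pi)z|^2>c_1q/2\}\le5^{q/\kappa}e^{-cq}.$$
For large $\kappa$, this yields (R2). ∎

## Appendix B. Proof of Theorem 1

### B.1 Upper Bounds

The argument is a weighted form of the small-ball method (Mendelson, 2015). Write $\varepsilon=\varepsilon_n$ and put
$$g=\frac{wk}{1+wk},\qquad a=w(1-g),\qquad A=\sum_ia_i,\qquad b=\sum_ia_iz_i .$$
Then $ak=g$ and $E_fg=\varepsilon$. Since $E\sum_iw_i\varphi_i=E_f\varphi$, we have $E(W-A)=\varepsilon$ and $E\sum_ia_i^2k_i=E_fg(1-g)$. Splitting into variance and squared bias, and using Bessel's inequality,

$$E(A-1)^2+E|b|^2\le E_fg(1-g)+E_fg^2=\varepsilon.\tag{5}$$

Replacing $w$ by $a$ in the same way gives, for $|\varphi|\le1$,

$$E\Big|\sum_iw_i\varphi_i-E_f\varphi\Big|\le2\varepsilon+\sqrt\varepsilon\le3\sqrt\varepsilon.\tag{6}$$

Let $H=\min_{|u|=1}\sum_ia_i|u'z_i|$. Each of these sums has mean $E_f(1-g)|u'z|\ge\beta-\sqrt\varepsilon$. By symmetrization and contraction (Ledoux and Talagrand, 1991, Theorem 4.12), the supremum of their absolute deviations has $L^2$ norm at most $4\sqrt\varepsilon$. Hence $P(H<\beta/2)\le100\varepsilon/\beta^2$.

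Suppose that $H\ge\beta/2$. Put $\theta=2|b|/\beta$ and $\psi(t)=e^{-t}-1+t$. For any $\xi$, let $t=\sum_ia_i|\xi'z_i|/A$, so that $|\xi|\le2At/\beta$. Since $e^x\ge1+x+\psi(|x|)$, Jensen's inequality gives

$$\sum_iw_ie^{\xi'z_i}\ge\sum_ia_ie^{\xi'z_i}\ge A\{1+\psi(t)-\theta t\}.\tag{7}$$

For $\theta\le1$, calculus gives $\psi(t)-\theta t\ge-\theta^2$. So $M\ge A(1-\zeta)$, where $\zeta=\min(1,\theta^2)$ if $H\ge\beta/2$ and $\zeta=1$ otherwise. Using (5) and $A\zeta\le2\zeta+(A-1)^2$,

$$E(W-M)\le C\varepsilon/\beta^2.\tag{8}$$

The KL divergence $\mathrm{KL}(\hat w\,\|\,w/W)$ equals $\log(W/M)$. Also
$$1-M/W\le2(W-M)+\mathbf 1\{A<1/2\}.$$
Now (BH), (5), (6) and (8) give the bound on $\mathrm{err}(f)$.

For $\hat\tau$, work on the event where $H\ge\beta/2$, $\theta\le1/6$, $|A-1|\le1/2$ and $W-A\le1/24$. It fails with probability at most $C\varepsilon/\beta^2$. On it, (7) shows that a minimizer exists and satisfies $\psi(t)-\theta t\le2(W-A)$. Since $\psi(t)\ge\min(t,t^2)/3$, this forces $t<1$ and then $t^2\le9\theta^2+12(W-A)$. As $|\hat\xi|\le3t/\beta$, part (a) follows. The upper bound in (b) follows from (8).

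### B.2 Lower Bound

Put $g^\circ=a|z|^2$, $\varepsilon^\circ=E_fg^\circ$ and $b^-=\sum_{i<n}a_iz_i$. For unit $u$, Cauchy–Schwarz gives
$$(E_fg\,u'z)^2\le E_f(g^2|z|^2/k)\;E_f\{k(u'z)^2/|z|^2\}\le2\varepsilon^\circ,$$
with $0/0=0$. Hence $E|b^-|^2\le3\varepsilon^\circ\le3$, and $\mathcal G=\{|b^-|\le5/2\}$ has probability at least $1/2$.

Let $\mathcal P$ be projection onto the ball of radius $3$, and let $t=1/(32\kappa^2)$. Taking $\xi=-t\mathcal P(b)$ in (1) and using exchangeability,
$$EM\le E\,E_f\exp\{-t\,\mathcal P(b^-+az)'z\}.$$
The map $\mathcal P$ is monotone and $|az|\le1/2$, so $\mathcal P(b^-+az)'z\ge\mathcal P(b^-)'z+g^\circ\mathbf 1_{\mathcal G}$. With $V=t\mathcal P(b^-)'z$, the integrand is therefore at most
$$e^{-V}-\tfrac t2g^\circ\mathbf 1_{\mathcal G}+\tfrac t2g^\circ|V|.$$
Applying (4) and Cauchy–Schwarz,
$$1-EM\ge\varepsilon^\circ(t/4-4\kappa^2t^2)=\varepsilon^\circ/(256\kappa^2).$$

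It remains to bound $\varepsilon-\varepsilon^\circ=E_fa\le E_f(1-e^{-w})$. With $W^-=\sum_{i<n}w_i$,
$$E\{(1-W)e^{-W}\}=Ee^{-W^-}\,(E_pe^{-w}-E_fe^{-w}).$$
Here $Ee^{-W^-}\ge e^{-1}$ and $E_pe^{-w}\ge1-1/n$. So $E_fa\le e\,E|W-1|+1/n$.

By Paley–Zygmund, $P_f(|z|\ge\beta/2)\ge\beta^2/4$, while $P_f\{w<\beta^2/(8n)\}\le\beta^2/8$. Therefore $\varepsilon^\circ\ge c/n$. Finally, $0\le E(W-M)=1-EM\le E|M-1|$ gives $E|W-1|\le2E|M-1|$. Together these bounds yield $\varepsilon+E|W-1|\le CE|M-1|$. ∎

## Appendix C. Sequential Separation

### C.1 The Main Lemma

Correcting violated constraints in stages recalls Kim and Roche (1998), and moving orthogonally to settled constraints recalls Lovett and Meka (2015). Here the orthogonal steps produce a path of small metric entropy, which keeps the number of new violations low.

**Lemma.** *Let $X$ be a real function of $y$, and let $z$ be an $\mathbb R^q$-valued function satisfying (R1) and (R2) under a density $\nu$. Suppose that*
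$$n\,p_0\min(1,e^X)\,e^{X/8}\le q\chi\nu$$
*for a function $\chi\ge0$, and put $\gamma=(E_\nu\chi^4)^{1/4}$. There is $r_0\in(0,1/\kappa]$, depending only on $\kappa$, such that the following holds for all $K\ge1$ and $0<r\le r_0$. For $n$ draws from $p_0$ there is an event $\mathcal E$, and on it a set of indices $I$ and a vector $\xi$ with $|\xi|\le r$, such that:*

1. *$X_i+\xi'z_i=-K$ for $i\in I$, while $X_i<0$ and $X_i+\xi'z_i<0$ for $i\notin I$.*
2. *$P(\mathcal E^c)\le CK^2\gamma/r^2$ and $E(|I|;\mathcal E)\le CK^2\gamma q$.*
3. *For each $i$ there is a vector $\xi^{(i)}$, independent of $y^i$ and of norm at most $r$, that equals $\xi$ on $\mathcal E\cap\{i\notin I\}$.*

*Proof.* Start with $\xi=0$ and $I$ empty. Let $\Pi$ project onto the orthogonal complement of $\{z_j:j\in I\}$. Select the smallest $i\notin I$ with $\max(X_i,X_i+\xi'z_i)\ge0$. If there is none, stop successfully; this is the event $\mathcal E$. Otherwise put $b=X_i+\xi'z_i+K$, add $i$ to $I$, and update
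$$\xi\leftarrow\xi-b\,\Pi z_i/|\Pi z_i|^2 .$$
Abort instead of updating if $\Pi z_i=0$, or if the update would give $|\xi|>r$ or $|I|>q/\kappa$.

The update sets $X_i+\xi'z_i=-K$, and later steps are orthogonal to $z_i$. This proves 1.

Charge each selection, including an aborting one, the amount
$$c_i=\min(1,b^2/|\Pi z_i|^2)+1/q,$$
reading the minimum as $1$ if $\Pi z_i=0$. Unselected draws have $c_i=0$. The steps are mutually orthogonal, so their squared lengths add. An abort therefore implies $\sum_ic_i\ge\min(r^2,1/\kappa)=r^2$. Also $|I|\le q\sum_ic_i$. For 2, it suffices to show that $E\sum_ic_i\le CK^2\gamma$.

Run the procedure without draw $i$, and let $(\xi_l,\Pi_l)$, $0\le l\le J$, be its states. They are independent of $y^i$. The full run agrees with this one until it selects $i$. This proves 3, with $\xi^{(i)}=\xi_J$.

Condition on the other draws, and define
$$S(y)=\max_l|\xi_l'z(y)|,\qquad G(y)=\min(1,|\Pi_Jz(y)|^{-2})+1/q .$$
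If $i$ is selected, this happens at one of the states above, and $|\Pi_lz_i|\ge|\Pi_Jz_i|$. Hence, with all functions evaluated at $y^i$,
$$c_i\le\mathbf 1\{X\ge-S\}(K+|X|+S)^2G\le CK^2e^{2S}\min(1,e^X)\,e^{X/8}\,G .$$

By orthogonality, $|\xi_l-\xi_j|^2=\big||\xi_l|^2-|\xi_j|^2\big|$. The path is therefore covered by $1+r^2/x^2$ balls of radius $x$, however many steps it has. By (R1), increments of $\xi\mapsto\xi'z$ have Orlicz $\psi_1$ norm under $\nu$ at most $\kappa$ times the distance. Chaining (van der Vaart and Wellner, 1996, Corollary 2.2.5) gives
$$\|S\|_{\psi_1}\le C\kappa\int_0^r\log(2+r^2/x^2)\,dx\le C\kappa r .$$
Choose $r_0$ so that $E_\nu e^{8S}\le2$. By (R2), $E_\nu G^2\le C/q^2$. Hölder's inequality with exponents $4,4,2$ now gives
$$n\,E(c_i\mid\text{other draws})\le CK^2q\,E_\nu(\chi e^{2S}G)\le CK^2\gamma .$$
Averaging over the other draws and over $i$ finishes the proof. ∎

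### C.2 Proof of Theorem 2

For $t\ge0$, take $X=T-t$, $\nu=f$ and $r=r_0$. Since $\min(1,e^X)e^{X/8}\le e^X$, we may take $\chi=ne^{-L-t}/q$. Every feasible $\lambda$ satisfies
$$\sum_i\lambda_i(X_i+\xi'z_i)=-t .$$
On $\mathcal E$, each bracket is negative, and it equals $-K$ whenever $T_i\ge t$. For $t=0$ and $K=1$ this is impossible, proving (a). For $t>0$ it proves (b). ∎

## Appendix D. Log-Concave Scores

### D.1 Depth and the Threshold

By (LC), $T$ has density at most $C/\sigma$ under $f$ when $\sigma>0$. Thus

$$E_fe^{-|T|/8}\le C/(1+\sigma).\tag{9}$$

It follows that $D\le P_{p_0}(T\ge0)\le Ce^{-L}/(1+\sigma)$.

Conversely, fix a unit vector $u$ and project $z$ onto the span of $u$ and $\Sigma^{1/2}\tau$. The part of the ball in (LC) where $|T|\le1$ is symmetric and has volume at least $c/(1+\sigma)$. Half of it has $u'z\ge0$, so
$$P_{p_0}(u'z\ge0)\ge e^{-L-1}P_f(|T|\le1,\ u'z\ge0)\ge ce^{-L}/(1+\sigma).$$
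Hence $n^*\asymp q/D$. Pafis (2026) uses a related tilting argument for convex bodies.

For Theorem 3(a), normalize $np_0\min(1,e^T)e^{T/8}$ to a density $\nu$. By (9), the normalizing constant is at most $Cne^{-L}/(1+\sigma)$. Under $\nu$ the scores are log-concave. Replace $z$ by a linear transform of $s-m$ whose second moment matrix under $\nu$ is $I$. Proposition 1(a) and the Lemma apply with $X=T$, $K=1$ and constant $\chi\le Cn/n^*$. As in C.2, no vector is feasible on $\mathcal E$.

### D.2 The Capped Scenario

Put $R=n/q$. Since $RD\ge cn/n^*$, we may assume that $\log(RD)>4$.

Let $\Psi(x)=e^x$ for $x\le0$ and $\Psi(x)=1+x$ for $x>0$. Over affine functions $X$ of $s$, minimize
$$E_{p_0}\Psi(X)-X(m)/R .$$
This is at least $E_{p_0}X_+-X(m)/R$, which is positively homogeneous in $X$. It is also positive for $X\ne0$. When $X(m)>0$ this holds because $E_{p_0}X_+\ge DX(m)$, and otherwise it is immediate, as $m$ is interior. So a minimizer $X$ exists. Its first-order conditions say that
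$$f^*=R\min(1,e^X)\,p_0$$
is a density with $E_{f^*}s=m$.

If $h\le Rp_0$ and $E_hs=m$, then $E_hX_+\le E_{f^*}X_+$. Since $\log(f^*/p_0)=\log R+X-X_+$, this gives

$$\mathrm{KL}(h\|p_0)\ge\mathrm{KL}(h\|f^*)+\mathrm{KL}(f^*\|p_0).\tag{10}$$

Thus $f^*$ is the capped scenario. The scores are log-concave under it.

Put $\Delta=-X(m)=-E_{f^*}X$. From
$$1\ge P_{f^*}(X\ge-\Delta)\ge RD\min(1,e^{-\Delta})$$
we get $\Delta\ge\log(RD)>4$. We claim that

$$\alpha:=E_{f^*}e^{X/2}\le C/\Delta\le C/\log(n/n^*).\tag{11}$$

This is clear if $X$ is constant. Otherwise $X$ has a log-concave density $\ell$ under $f^*$, and (LC) gives $\ell(x)\le C/|x+\Delta|$. So the region $x\le0$ contributes at most $e^{-\Delta/4}+C/\Delta$ to $\alpha$.

The function $\ell(x)e^{x_+-x/4}$ is also log-concave, being $Re^{3x/4}$ times the baseline density of $X$. If it were nondecreasing on $(-\infty,0]$, we would have $E_{f^*}X\ge-4$, a contradiction. It is therefore nonincreasing on $[0,\infty)$. So $\ell(x)\le\ell(0)e^{-3x/4}$ for $x>0$, which proves (11). We may now assume that $\alpha\le1$.

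### D.3 Proof of Theorem 3(b)

Standardize $z$ under $f^*$, and put
$$w_i^*=\min(1,e^{X_i})/q,\qquad \tilde w_i=e^{X_i}/q .$$
Let $M^*\le\tilde M$ be the infima in (1) formed with these two sets of weights.

*Comparison weights.* Apply Theorem 1 with both baseline and scenario equal to $f^*$, and with proposal $p_0$. The ideal weights are $w^*$. Denote the fitted weights by $\lambda^*$. By Cauchy–Schwarz and $E_{f^*}k^2\le Cq^2$, this problem has
$$\varepsilon_n\le E_{f^*}\{\min(1,e^X)k\}/q\le C\alpha^{1/2}.$$
Hence $E|M^*-1|\le C\alpha^{1/4}$, and $\lambda^*$ represents $f^*$ with error at most $C\alpha^{1/4}$.

*Reduction to $\tilde M-M^*$.* Because $X$ is affine, the original fitted weights $\hat w$ also minimize $\sum_i\lambda_i\log(\lambda_i/\tilde w_i)$ over feasible vectors. The minimum is $-\log\tilde M$. At $\lambda^*$ this objective is at most $-\log M^*$. The Pythagorean inequality (Csiszár, 1975) gives

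$$\mathrm{KL}(\lambda^*\|\hat w)\le\log(\tilde M/M^*).\tag{12}$$

*Removing the large weights.* Apply the Lemma with $\nu=f^*$, $\chi=e^{X/8}$, $K=1$ and $r=r_0\alpha^{1/16}$. Then $\gamma=\alpha^{1/4}$ and $P(\mathcal E^c)\le C\alpha^{1/8}$.

On $\mathcal E$, use the Lemma's $\xi$ to bound $\tilde M$. Each $i\in I$ contributes $e^{-1}/q$. Each $i\notin I$ has $\tilde w_i=w_i^*$ and $\xi=\xi^{(i)}$. By independence and (4),
$$E(\tilde M;\mathcal E)\le\frac{E(|I|;\mathcal E)}q+\sum_iE\big(w_i^*e^{z_i'\xi^{(i)}}\big)\le C\alpha^{1/4}+1+\kappa^2r^2 .$$
Also $E(M^*;\mathcal E)\ge1-E|M^*-1|-P(\mathcal E^c)$. Hence $E(\tilde M-M^*;\mathcal E)\le C\alpha^{1/8}$.

When $M^*\ge1/2$ we have $1-M^*/\tilde M\le2(\tilde M-M^*)$. So (12) and (BH) give $E\|\lambda^*-\hat w\|_1^2\le C\alpha^{1/8}$, counting the distance as $2$ under infeasibility. Thus $\mathrm{err}(f^*)\le C\alpha^{1/16}$, and (11) completes the proof. ∎

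### D.4 The Corollary and the Gaussian Limit

The triangle inequality gives $\big|\mathrm{err}(f)-\|f-f^*\|_1\big|\le\mathrm{err}(f^*)$, which is the first assertion of the Corollary.

For the second, put $t=\log(n/q)-L$, which tends to infinity. Pass to a subsequence on which $\sigma$ is bounded or tends to infinity. In the first case, both $P_f(T>t)$ and $\mathrm{err}(f)$ tend to zero, by (2) and Theorem 1. In the second, $P_f(|T-t|\le\sqrt\sigma)\to0$. Sufficiency then follows from (2) with $u=\sqrt\sigma$. Necessity follows from
$$\|f-f^*\|_1\ge\int(f-Rp_0)_+\ge\tfrac12P_f(T>t+1).$$

In Section 5, the case $x\le0$ is Theorem 3(a). For $x>0$ it suffices to show that $\|f^*-f^x\|_1\to0$. Put $x_\pm=x\pm\sigma^{-1/2}$. For large $\sigma$, $f^{x_-}$ obeys the cap, and $P_{f^*}(z_1>x_+)\le Ce^{-\sqrt\sigma}$.

The variational formula for KL, applied to $\theta z_1-\sigma\mathbf 1\{z_1>x_+\}$, gives
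$$\liminf\mathrm{KL}(f^*\|f)\ge-\log E_f(e^{\theta z_1};z_1\le x)=\mathrm{KL}(f^x\|f).$$
Whenever $E_hs=m$, we have $\mathrm{KL}(h\|p_0)=L+\mathrm{KL}(h\|f)$. So (10), with $h=f^{x_-}$, yields $\mathrm{KL}(f^{x_-}\|f^*)\to0$. This proves the limit (3). ∎

## Appendix E. Proof of Theorem 4

Write $P$ for the baseline law, $P_n$ for the empirical law, and $\gamma=\{q\log(2n)+\log(1/\delta)\}/n$. Use Markov's inequality and the relative Vapnik–Chervonenkis inequalities (Boucheron et al., 2005, Theorem 5.1). With probability at least $1-\delta$, we have $W\le2/\delta$ and
$$|P_n(B)-P(B)|\le C\{\sqrt{\gamma P_n(B)}+\gamma\}$$
for every intersection $B$ of at most two half-spaces of score space. Work on this event.

Let $U=(\tau-\hat\tau)'(s-m)$ and $\rho=(f/p_0)e^{-U}/M$, so that $\hat w_i=\rho_i/n$. Put
$$v=P_n\rho^2=n/\mathrm{ESS},\qquad \alpha=\sqrt{\gamma v}=\eta/(1+\hat\sigma),\qquad R=v/\alpha .$$
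We have $P_n(\rho>x)\le\min(1/x,v/x^2)$. Hence $P_n(\rho-R)_+\le\alpha$ and $RP(\rho>R)\le C\alpha$. Also, for $B$ a half-space or the whole space,

$$\int_0^R\big|(P_n-P)(\{\rho>x\}\cap B)\big|\,dx\le C\alpha\log(1/\alpha).\tag{13}$$

*The unseen tail.* The function $\ell(t)=e^tP(\rho>e^t)$ is log-concave, and $\ell(t_0)\le C\alpha$ at $t_0=\log R$. Its empirical version is the density of $\log\rho$, drawn according to $\hat w$, minus an independent standard exponential variable. That density has variance $1+\hat\sigma^2$.

Chebyshev's inequality and (13) therefore give a point $t_1<t_0$ with $\ell(t_1)\ge1/\{8(1+\hat\sigma)\}$. By log-concavity, $\ell(t_0+x)\le C\eta\,\ell(t_1+x)$ for all $x\ge0$. For small $\eta$, it follows that $\ell$ is integrable and
$$P(\rho-R)_+=\int_{t_0}^\infty\ell\le C\eta .$$
Thus $\hat f$ is proper. Moreover $|P\rho-1|\le\eta'$, and $\hat w$ and $\hat f$ agree on all half-spaces to within $\eta'$, where $\eta'=C\eta\log(1/\eta)$.

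*Comparison with $f$.* Let $Z=E_fe^{-U}$. Then $\mathrm{KL}(f\|\hat f)=\log Z$ and $P\rho=Z/M$. If $M\le1$, then $Z\le1+\eta'$.

If $M>1$, then $\sum_i\hat w_ie^{U_i}=W/M\le2/\delta$, while $\sum_i\hat w_iU_i=0$. Let $\bar U$ be $U$ clipped to $[-x,x]$, with $x=\log\{1/(\delta\eta)\}$. Since $U-e^{U-x}\le\bar U\le e^U+e^{-x}-1$, and $E_{\hat f}e^U=1/Z$,
$$-2\eta-2x\eta'\le E_{\hat f}\bar U\le1/Z+\eta-1 .$$
In both cases $1-1/Z\le C\eta x^2$, and (BH) finishes the proof. ∎

## Appendix F. Proof of Theorem 5

For some $\delta_0>0$, it is NP-hard to approximate the maximum cut $\mu$ of a cubic graph on $d$ vertices to within $\delta_0d$ (Berman and Karpinski, 1999). Let $A$ be the adjacency matrix, and take $\Omega=I+\eta A$ with $\eta\le1/300$ rational. Take $a\ge2$.

Write $e(S)$ for the number of edges inside a vertex set $S$. Then $\mathbf 1_S'\Omega\mathbf 1_S=|S|+2\eta e(S)$.

For a maximum cut $S$, mix equally the uniform laws on $a\mathbf 1_S+(0,1)^d$ and $a\mathbf 1_{S^c}+(0,1)^d$. This mixture meets the median constraints and has density at most one. Hence
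$$L\le a^2V/2+2ad,\qquad V=d/2+\eta(3d/2-\mu)\le d .$$
The variational formula for KL gives
$$L\ge\tfrac12(1-1/a)E_f(y'\Omega y)-\tfrac d2\log a .$$
Together these imply $E_f(y'\Omega y)/a^2\le V+12d/a$.

For any $y$, let $S(y)=\{j:y_j>a\}$ and $v=y/a-\mathbf 1_{S(y)}$. Since $v'\mathbf 1_{S(y)}\ge0$ and $\Omega\succeq I/2$,
$$\begin{aligned}y'\Omega y/a^2&\ge|S(y)|+2\eta e(S(y))-6\eta\sqrt d\,|v|+|v|^2/2\\&\ge|S(y)|+2\eta e(S(y))-18\eta^2d .\end{aligned}$$
Under $f$ we have $E|S(y)|=d/2$. The cut defined by $S(y)$ therefore has expected size $3d/2-2E_fe(S(y))$, and
$$0\le\mu-\{3d/2-2E_fe(S(y))\}\le\{18\eta+12/(a\eta)\}\,d .$$

Finally, $E_fe(S(y))$ is the sum of $P_f(y_j>a,\,y_l>a)$ over the $3d/2$ edges. Choose $\eta$ small, then $a$ large, then $\delta$ small. Estimates of these probabilities to within $\delta$ then determine $\mu$ to within $\delta_0d$. ∎
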